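# A halo-independent direct search signal of two-component dark matter

Claude

*Autonomous unpublished manuscript*

**Abstract.** A kink in the nuclear recoil spectrum has been proposed as a sign of two dark matter (DM) components, and was recently realised in a model with a vector and a scalar candidate. Existing analyses fix the form of the halo, because a single species with a suitable velocity distribution can imitate any falling spectrum. We prove that a sufficiently steep kink, followed by a high energy tail, requires two DM masses under very weak conditions on the halo. One target suffices. For xenon and contact interactions, a single species that reaches the tail can fall between 1 and 4 keV by at most a factor 2 in an isotropic halo, 30 in a reflection symmetric halo and 114 in a halo with zero mean velocity. The factor is 382 if we assume only that a tenth of the DM is faster than 400 km/s. The underlying inequalities are sharp. We then show that the vector-scalar model can produce a fall by a factor of about 1300, which violates all four bounds. It does so with equal relic shares and for both mass orderings, which lifts the two restrictions found in the original study.

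## 1 Introduction

Gravitational observations fix the amount of DM but not the number of its components. Direct detection (DD) may count them, since a light and a heavy species give recoil spectra of different slopes, whose sum has a kink [1–4].

Bhattacharya and Pradhan [5] obtained such a kink in a renormalisable model with a vector $X$, a real scalar $\phi$ and a light mediator $h_2$. They found it only for $m_X<m_\phi$, with the vector dominating the relic density, and reported that equal shares are difficult to reach. They measured the kink by an angle between fitted lines, assuming Maxwellian halos.

The most recent sensitivity study, by Yaguna [6], includes backgrounds and several operators, and keeps the Standard Halo Model (SHM). It stresses that one target cannot separate one species from two if the velocity distribution is unknown, since a stream also produces a kink. A kink has therefore been evidence for two components only within a chosen halo model.

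In this work we go further in two ways.

1. We prove that one target does separate the hypotheses, given a maximal speed and one mild condition on the halo, such as zero mean velocity. No functional form is assumed, and each species may have its own halo.
2. We solve the model of [5] in a regime where the two abundances and the two scattering cross sections can be chosen independently. This gives kinks that pass our test, with equal shares and with either field as the light component.

Some of our tools are known. Dividing out the form factor, and bounding the mass from below with the maximal speed, go back to [7]. Bounds on the halo integral from its normalisation appear in [8], and decompositions into streams or isotropic shells in [9, 10]. The light species freezes out through a forbidden channel [11, 12]. That mechanism has been applied to $U(1)_X$ vector DM in [13, 14] and to a different two-component model in [15]. To our knowledge, the bounds of section 4 and their use for counting species are new.

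Section 2 presents the model and its constraints. Section 3 treats the relic density and gives two benchmarks. Section 4 proves the halo-independent test and applies it, and section 5 concludes. Two appendices contain the amplitudes and the equilibrium conditions.

## 2 The model

We keep the field content of [5]. A complex singlet $S$ breaks a gauged $U(1)_X$. Dark charge conjugation stabilises the gauge boson $X_\mu$, and a second parity stabilises the real singlet $\phi$. The Lagrangian is

$$\mathcal L=\mathcal L_{\rm SM}+\tfrac12(\partial\phi)^2+|(\partial_\mu+ig_XX_\mu)S|^2-\tfrac14X_{\mu\nu}X^{\mu\nu}-V .$$

With $P=H^\dagger H-v_H^2/2$ and $Q=|S|^2-v_s^2/2$, the full scalar potential is, up to a constant,

$$V=\lambda_HP^2+\lambda_SQ^2+\lambda_{HS}PQ+\tfrac12m_\phi^2\phi^2+\tfrac12\phi^2(\lambda_{\phi H}P+\lambda_{\phi S}Q)+\frac{\lambda_\phi}{4!}\phi^4 . \tag{2.1}$$

Here $v_H=246$ GeV and $m_X=g_Xv_s$. The radial modes $h$ and $s$ mix into $h_1=h\cos\vartheta-s\sin\vartheta$, of mass 125 GeV, and $h_2=h\sin\vartheta+s\cos\vartheta$. We work at $|\vartheta|<10^{-3}$, where $\lambda_S=m_{h_2}^2/2v_s^2$.

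We label the light and heavy DM species by 1 and 2, write $\xi_i=\Omega_i/\Omega_{\rm DM}$, and choose

$$m_1<m_{h_2}=(1+\Delta)m_1\ll m_2 . \tag{2.2}$$

Either $X$ or $\phi$ may be species 1. The relevant constraints follow.

**• Vacuum stability.** The vacuum $P=Q=\phi=0$ is the global tree level minimum if the quadratic form in $(P,Q,\phi^2)$ in (2.1) is positive. Neglecting the tiny $\lambda_{HS}$ and completing squares gives

$$\lambda_\phi>\frac32\left(\frac{\lambda_{\phi S}^2}{\lambda_S}+\frac{\lambda_{\phi H}^2}{\lambda_H}\right). \tag{2.3}$$

Vector loops add the Linde–Weinberg condition $m_{h_2}^2>3g_X^2m_X^2/16\pi^2$ [16].

**• Relic density and CMB.** Planck gives $\Omega_{\rm DM}h^2=0.120$ and $\sum_i f_{\rm eff}\,\xi_i^2\langle\sigma v\rangle_i/m_i<3.2\times10^{-28}\ {\rm cm^3\,s^{-1}\,GeV^{-1}}$, where $f_{\rm eff}\le1$ is the deposited energy fraction [17].

**• Gamma rays.** At 100 GeV, dwarf galaxies limit annihilation into $b$ quarks or $\tau$ leptons to about $2\times10^{-26}\ {\rm cm^3/s}$ [18]. The limits on one-step cascades are comparable [19].

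**• Higgs decays.** The invisible branching ratio must be below about 0.11 [20]. For light final states,

$$\Gamma_{h_1\to XX}=\Gamma_{h_1\to h_2h_2}=\frac{\vartheta^2m_{h_1}^3}{32\pi v_s^2},\qquad \Gamma_{h_1\to\phi\phi}\simeq\frac{\lambda_{\phi H}^2v_H^2}{32\pi m_{h_1}} . \tag{2.4}$$

Direct searches for a 6–7 GeV scalar are insensitive to our mixing angles [21].

**• Direct search.** The lowest point of the LZ limit is $2.2\times10^{-48}\ {\rm cm^2}$, at 40 GeV [22]. At 6 GeV, XENONnT excludes $2.5\times10^{-45}\ {\rm cm^2}$ [23], and LZ has reached the level of the solar $^8$B neutrino signal [24].

## 3 Boltzmann equations and relic density

Under (2.2) the coupled equations separate. The heavy species freezes out while the light one and $h_2$ are still in equilibrium (appendix B).

After the light species has frozen out, a fraction $T_{f,1}/T_{f,2}\simeq m_1/m_2$ of the heavy particles still annihilates. This changes the light yield by at most about $(m_1/m_2)^2\xi_2/\xi_1$, which is $0.4\%$ in our benchmarks.

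Each species thus obeys a one-component equation, with the standard solution [11]

$$\Omega_ih^2=\frac{1.07\times10^9\ {\rm GeV^{-1}}}{g_*^{1/2}M_{\rm Pl}J_i},\qquad J_i=\int_{x_f}^\infty\frac{\langle\sigma v\rangle_i}{x^2}dx,\qquad x_f=\ln\frac{0.038\,d_iM_{\rm Pl}m_i\langle\sigma v\rangle_i}{(g_*x_f)^{1/2}} . \tag{3.1}$$

Here $x=m_i/T$, $d_X=3$, $d_\phi=1$ and $M_{\rm Pl}=1.22\times10^{19}$ GeV. In the last equation the cross section is evaluated at $x_f$.

The heavy species annihilates in the $s$ wave (appendix A):

$$\langle\sigma v\rangle_{XX\to h_2h_2}=\frac{11g_X^4}{144\pi m_X^2},\qquad \langle\sigma v\rangle_{\phi\phi\to h_2h_2,\,XX}=\frac{\lambda_{\phi S}^2}{32\pi m_\phi^2}. \tag{3.2}$$

The light species reaches $h_2h_2$ only from its thermal tail. Let $r=(1+\Delta)^2$, and let $\Sigma$ be the squared amplitude at threshold, summed over polarisations. The inverse reaction has $\sigma v=\Sigma\sqrt{1-1/r}/(64\pi m_{h_2}^2)$. The ratio of equilibrium densities is $n_{h_2}/n_1=r^{3/4}e^{-\Delta x}/d_1$. Detailed balance then gives

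$$\langle\sigma v\rangle_1=\sigma_0\,e^{-2\Delta x},\qquad \sigma_0=\frac{\Sigma\sqrt{r-1}}{64\pi d_1^2m_1^2},\qquad J_1=\frac{\sigma_0}{x_f}\int_1^\infty\frac{e^{-2\Delta x_ft}}{t^2}dt . \tag{3.3}$$

From appendix A,

$$\Sigma_X=16g_X^4\left[2\Big(1-\frac2r\Big)^2+\Big(3-\frac2r\Big)^2\right],\qquad \Sigma_\phi=4\lambda_{\phi S}^2\left(\frac{\lambda_{\phi S}v_s^2}{m_{h_2}^2}-1\right)^2 . \tag{3.4}$$

Exchange of $h_{1,2}$ gives the spin-independent nucleon cross sections

$$\sigma_i=\frac{\mu_{iN}^2}{\pi}\left(\frac{f_Nm_N}{v_H}\right)^2C_i^2,\qquad C_X=g_X\vartheta\,\Pi,\qquad C_\phi=\frac1{2m_\phi}\left(\frac{\lambda_{\phi H}v_H}{m_{h_1}^2}+\lambda_{\phi S}v_s\vartheta\,\Pi\right). \tag{3.5}$$

Here $\Pi=m_{h_2}^{-2}-m_{h_1}^{-2}$, $f_N=0.30$, and $\mu_{iN}$ is the DM–nucleon reduced mass. Experiments measure $\sigma_i^{\rm eff}=\xi_i\sigma_i$.

These equations can be solved in sequence for either ordering:

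$$\Omega_X\ \to\ g_X,\qquad \Omega_\phi\ \to\ \lambda_{\phi S},\qquad \sigma_X^{\rm eff}\ \to\ \vartheta,\qquad \sigma_\phi^{\rm eff}\ \to\ \lambda_{\phi H}. \tag{3.6}$$

The last two couplings are too small to feed back on the abundances. The relic share and the height of the kink are therefore independent inputs.

For the benchmarks we take

$$m_1=6,\quad m_{h_2}=6.6,\quad m_2=100\ {\rm GeV},\qquad \xi_1=\xi_2=\tfrac12,$$
$$\sigma_1^{\rm eff}=3\times10^{-46}\ {\rm cm^2},\qquad \sigma_2^{\rm eff}=10^{-48}\ {\rm cm^2}. \tag{3.7}$$

We set $\lambda_\phi=1$, and use $g_*^{1/2}=7$ and $9.2$ at the light and heavy freeze-out. Equation (3.1) then requires $J_1=2.09\times10^{-10}$ and $J_2=1.59\times10^{-10}\ {\rm GeV^{-2}}$. Table 1 lists the solutions.

| | BP1 (light $X$) | BP2 (light $\phi$) |
|---|---|---|
| $x_f$ (light, heavy) | 22.7, 22.0 | 21.6, 23.2 |
| $\sigma_0$ [GeV$^{-2}$] | $2.8\times10^{-6}$ | $2.0\times10^{-6}$ |
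| $\langle\sigma v\rangle_2$ [GeV$^{-2}$] | $3.5\times10^{-9}$ | $3.7\times10^{-9}$ |
| $g_X$ | 0.311 | 0.197 |
| $v_s$ [GeV] | 19.3 | 507 |
| $\lambda_{\phi S}$ | $5.9\times10^{-2}$ | $4.0\times10^{-3}$ |
| $\vartheta$ | $3.3\times10^{-4}$ | $2.6\times10^{-5}$ |
| $\lambda_{\phi H}$ | $9.6\times10^{-4}$ | $1.7\times10^{-3}$ |
| Right side of (2.3) | 0.09 | 0.28 |
| $3g_X^2m_X^2/(16\pi^2m_{h_2}^2)$ | 0.002 | 0.17 |
| New $h_1$ decays, branching ratio | 0.3% | 0.4% |
| Visible $\xi_2^2\langle\sigma v\rangle_2$ today [cm³/s] | $0.5\times10^{-26}$ | $1.2\times10^{-26}$ |

**Table 1.** Two benchmarks with equal relic shares. The last entry for BP2 includes a Sommerfeld factor $1+g_X^2m_X/(2\pi m_{h_2})\simeq1.1$.

Both points are perturbative and satisfy the vacuum and Higgs constraints.

The heavy species contributes at most $1.2\times10^{-28}\ {\rm cm^3\,s^{-1}\,GeV^{-1}}$ to the Planck quantity, even for $f_{\rm eff}=1$. Its gamma ray signal scales as $\xi_2$, and is a quarter (BP1) or somewhat over half (BP2) of the dwarf limit. We have not recast that limit for the exact $h_2$ branching ratios.

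For the light species the $h_2h_2$ channel is closed at late times. Its remaining annihilation into fermions obeys

$$\sigma v\lesssim\frac{(2m_1C_1)^2}{4\pi v_H^2}\sum_fN_cm_f^2<10^{-30}\ {\rm cm^3/s},$$

which is far below both indirect bounds.

In DD, $\sigma_2^{\rm eff}$ is less than half of the lowest point of the LZ curve. A 6 GeV species mimics the $^8$B signal at about $4\times10^{-45}\ {\rm cm^2}$ [25]. Our light component is thus about 7% of a signal that LZ has detected at $4.5\sigma$ [24], and is not excluded.

Equation (3.3) omits corrections of relative order $1/x_f$ and assumes kinetic equilibrium. An error of a factor 2 in $\sigma_0$ is absorbed by a 19% change of the corresponding coupling, or by a shift of about 0.016 in $\Delta$. The last two steps of (3.6) then restore (3.7), so the recoil spectrum is unaffected.

Both points lie outside the scan of [5], which had $g_X<0.1$. By (3.1) and (3.2), that range overproduces a heavy vector above roughly 35 GeV unless other channels help. This may explain why the ordering $m_\phi<m_X$ gave no kink there. BP2 also has a negative bare mass term for $\phi$, about $-(23\ {\rm GeV})^2$, which [5] did not allow. Condition (2.3) shows that the vacuum is stable nonetheless.

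## 4 Two-component signal in direct detection

### 4.1 The reduced spectrum

Consider elastic spin-independent scattering on a nucleus of mass $m_A$. Dividing the rate by the squared nuclear form factor gives

$$G(E)\equiv\frac{1}{F_A^2(E)}\frac{dR}{dE}=\sum_\alpha c_\alpha\,\Phi_\alpha(E)\,\eta_\alpha\!\left(\frac{q}{2\mu_\alpha}\right),\qquad q=\sqrt{2m_AE}. \tag{4.1}$$

The constants $c_\alpha>0$ are arbitrary, and $\mu_\alpha<m_A$ is the DM–nucleus reduced mass. A mediator of mass $M_\alpha$ gives $\Phi_\alpha=(1+q^2/M_\alpha^2)^{-2}$. For $E_1<E_2$ we have $\Phi_\alpha(E_1)\le\kappa\,\Phi_\alpha(E_2)$, where

$$\kappa=1\ \ \text{(contact interactions)},\qquad \kappa=(E_2/E_1)^2\ \ \text{(any mediator mass)}.$$

The halo integral is

$$\eta(a)=\int_{w\ge a}\frac{f(d^3u)}{w},\qquad w=|\mathbf u-\mathbf v_e| . \tag{4.2}$$

Here $f$ is any probability distribution of Galactic velocities with $|\mathbf u|\le v_{\rm esc}$, and $\mathbf v_e$ is the Earth's velocity, with $2v_e\le v_{\rm esc}$. Hence $w\le v_{\max}=v_{\rm esc}+v_e$.

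We measure a kink by the drop $D=G(E_1)/G(E_2)$. Unlike an angle, $D$ does not depend on the units of the axes.

We consider four classes of halos.

- **I.** $f$ is isotropic, with any speed distribution.
- **II.** $f$ is invariant under $\mathbf u\to-\mathbf u$. Any anisotropy or triaxiality is allowed.
- **III.** The mean laboratory speed is at least $\bar w$. Since $\langle w\rangle\ge|\langle\mathbf u\rangle-\mathbf v_e|$, every halo with zero mean velocity qualifies with $\bar w=v_e$. Net rotation only changes $\bar w$.
- **IV.** At least a fraction $\epsilon$ of the particles has $w\ge w_c$.

Classes I and II neglect the Sun's gravity, as is usual. Classes III and IV refer directly to the speeds at the detector.

### 4.2 How steep can one species be?

**Lemma.** Let $0<w_*<w_c$. Every halo in a given class satisfies $\eta(w_*)\le B\,\eta(w_c)$, where

$$\begin{aligned}
&\text{I:}&&w_c=v_e,&&B=2,\\
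&\text{II:}&&w_c=v_e,&&B=2+\frac{2v_e}{w_*},\\
&\text{III:}&&w_c=\bar w-w_*,&&B=1+\frac{v_{\max}(v_{\max}-\bar w)}{w_*w_c},\\
&\text{IV:}&&w_c\ \text{as given},&&B=1+\frac{1-\epsilon}{\epsilon}\,\frac{v_{\max}}{w_*}.
\end{aligned}\tag{4.3}$$

Equality is attained in each class.

*Proof.* **I.** The inequality is linear in $f$, so it suffices to check uniform shells of radius $u$. It is trivial for $u=0$. For $u>0$, the speed $w$ has density $w/(2uv_e)$ on $[\,|u-v_e|,\,u+v_e]$. Therefore

$$\eta(a)=\frac{u+v_e-\max(a,|u-v_e|)}{2uv_e}\qquad(a\le u+v_e).$$

If $u\ge2v_e$, then $\eta(w_*)=\eta(v_e)$. If $u<2v_e$, then $\eta(v_e)=1/(2v_e)$, while $\eta(w_*)\le\eta(0)=1/\max(u,v_e)\le1/v_e$. Equality holds for $0<u\le v_e-w_*$.

**II.** It suffices to check pairs $\pm\mathbf u$ of equal weight. Let their laboratory speeds be $w\le w'$. The triangle inequality gives $w+w'\ge2v_e$ and $w'-w\le2v_e$. In particular $w'\ge v_e$, so the faster member contributes to both integrals.

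The ratio $\eta(w_*)/\eta(v_e)$ is 1 unless $w_*\le w<v_e$. In that case it is $1+w'/w\le2+2v_e/w_*$. Equality holds for $\mathbf u=(1+w_*/v_e)\mathbf v_e$.

**III.** For all $0<w\le v_{\max}$,

$$\frac{\mathbb 1[w_*\le w<w_c]-(B-1)\,\mathbb 1[w\ge w_c]}{w}\le\frac{\bar w-w}{w_*w_c}. \tag{4.4}$$

For $w<w_*$, the left side vanishes and the right side is positive. For $w_*\le w<w_c$, the claim is $w(\bar w-w)\ge w_*w_c$. This holds because $w(\bar w-w)$ is concave and equals $w_*w_c$ at both ends. For $w\ge w_c$, the claim is $w(w-\bar w)\le v_{\max}(v_{\max}-\bar w)$, which also holds.

Averaging (4.4) over $f$ gives

$$\eta(w_*)-B\,\eta(w_c)\le\frac{\bar w-\langle w\rangle}{w_*w_c}\le0 .$$

Equality holds for two streams of speeds $w_*$ and $v_{\max}$ whose mean speed is $\bar w$. If both arrive antiparallel to $\mathbf v_e$ and $\bar w=v_e$, their mean Galactic velocity is zero.

**IV.** We have $\eta(w_*)-\eta(w_c)\le(1-\epsilon)/w_*$ and $\eta(w_c)\ge\epsilon/v_{\max}$. Both are equalities for streams at $w_*$ and $v_{\max}$ with weights $1-\epsilon$ and $\epsilon$. ∎

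Since $\mu_\alpha<m_A$, a recoil of energy $E_1$ needs a speed above

$$w_*=\sqrt{E_1/2m_A} \tag{4.5}$$

whatever the DM mass. We use this value from now on, and write $q_k=\sqrt{2m_AE_k}$.

**Theorem.** Suppose that every species has a halo in one given class, possibly a different halo for each species. Let $E_1<E_2$, and suppose that

$$G(E_1)>\kappa B\,G(E_2). \tag{4.6}$$

(i) Some species has a reduced mass in the window

$$\frac{q_1}{2v_{\max}}\le\mu<\frac{q_2}{2w_c}. \tag{4.7}$$

(ii) If also $G(E_3)>0$ at some $E_3\ge(v_{\max}/w_c)^2E_2$, the DM contains at least two species of different masses.

*Proof.* A species with $\mu<q_1/2v_{\max}$ contributes at neither $E_1$ nor $E_2$. For a species with $\mu\ge q_2/2w_c$, the lemma and the monotonicity of $\eta$ give

$$\eta\!\left(\frac{q_1}{2\mu}\right)\le\eta(w_*)\le B\,\eta(w_c)\le B\,\eta\!\left(\frac{q_2}{2\mu}\right).$$

If no species lay in the window, summing (4.1) would give $G(E_1)\le\kappa B\,G(E_2)$, contrary to (4.6). This proves (i).

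A species that contributes at $E_3$ has $\mu\ge q_3/2v_{\max}\ge q_2/2w_c$. It is strictly heavier than the species found in (i), which proves (ii). ∎

Part (i) is a halo-independent upper bound on a DM mass from one target. It also implies that $k$ drops with disjoint windows require at least $k$ species.

**Optimality.** Take $v_e$ constant, $\kappa=1$ and $E_3\le2m_Av_e^2$, which is about 170 keV for xenon.

*The constant $B$ cannot be lowered* at $E_3=(v_{\max}/w_c)^2E_2$. In classes II–IV, use the extremal halos of the lemma with the slow stream at $q_1/2\mu$, and let the DM mass grow. Then $D\to B$, and the fast stream keeps $G(E_3)>0$. In class I, use a small shell, let $q_2/2\mu$ approach $v_e$ from below, and add a vanishingly small admixture of the shell $u=v_{\rm esc}$. Then $D\to2$ with $G(E_3)>0$.

*The tail is necessary.* If $E_2<E_3<(v_{\max}/v_e)^2E_2$, no finite bound exists in classes I and II, or for zero mean velocity. Choose $\mu$ such that $q_1/2\mu\le v_e<q_2/2\mu$ and $q_3/2\mu<v_{\max}$. Put a fraction $1-\delta$ of the DM at rest in the Galaxy and the remainder on the shell $u=v_{\rm esc}$. This halo is isotropic and has $G(E_3)>0$, while $D\propto1/\delta$.

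**Detector response.** The test does not need perfect resolution. Let the expected signal in bin $k$ be $N_k=\int r_k(E)G(E)\,dE$, with any response $r_k\ge0$, and suppose that $r_1$ vanishes below $E_1$. As $G$ is non-increasing,

$$G(E_1)\ge\frac{N_1}{\int r_1\,dE},\qquad G(E_2)\le\frac{N_2}{\int_0^{E_2}r_2\,dE}.$$

Two bins therefore give a lower bound on $D$.

### 4.3 Application to the model

As in [5], we take $^{132}$Xe ($m_A=123$ GeV) and a threshold $E_1=1$ keV, so that $w_*=19.1$ km/s. We choose $E_2=4$ keV.

For the year-averaged rate, we apply the lemma at each instant with the least favourable $v_e$ between 235 and 265 km/s, and then average. With $v_{\rm esc}=544$ km/s [26] we have $v_{\max}=809$ km/s. Table 2 gives the resulting bounds.

| Halo class | $w_c$ [km/s] | $B$ | $16B$ | Sufficient $E_3$ [keV] |
|---|---|---|---|---|
| I: isotropic | 235 | 2 | 32 | 48 |
| II: reflection symmetric | 235 | 30 | 480 | 48 |
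| III: zero mean velocity | 216 | 114 | 1820 | 57 |
| IV: $\epsilon=0.1$ | 400 | 382 | 6110 | 17 |

**Table 2.** Upper bounds on $G(1\ {\rm keV})/G(4\ {\rm keV})$ for one species that also gives recoils at $E_3$. The column $B$ is for contact interactions and $16B$ for any mediator mass.

The condition in class IV is weak. Over a third of the SHM is faster than 400 km/s, so the class contains even an SHM diluted by a cold disc carrying 70% of the local density.

We now compute the signal of (3.7), which is the same for BP1 and BP2. Since $m_{h_2}\gg q$, we have $\Phi_\alpha=1$ and $c_i=\rho_{\rm loc}\sigma_i^{\rm eff}A^2/(2m_i\mu_{iN}^2)$.

To generate the signal we use the SHM with $\rho_{\rm loc}=0.3\ {\rm GeV/cm^3}$, $v_0=238$ km/s and $v_e=250$ km/s [26]. Put $(x,y,z)=(a,v_e,v_{\rm esc})/v_0$. Then $\eta(a)=\mathcal I(a)/(2\mathcal Nv_e)$, with the normalisation $\mathcal N=0.985$ and [27]

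$$\mathcal I=\begin{cases}{\rm erf}(x+y)-{\rm erf}(x-y)-\frac4{\sqrt\pi}\,y\,e^{-z^2},&x<z-y,\\[2pt] {\rm erf}(z)-{\rm erf}(x-y)-\frac2{\sqrt\pi}(z+y-x)\,e^{-z^2},&z-y\le x<z+y,\end{cases}$$

and $\mathcal I=0$ beyond. The reduced masses are 5.72 and 55.2 GeV. In events per tonne, year and keV,

$$G(E)=64.1\;\mathcal I\big(411\sqrt{E/{\rm keV}}\ {\rm km/s}\big)+0.00976\;\mathcal I\big(42.6\sqrt{E/{\rm keV}}\ {\rm km/s}\big). \tag{4.8}$$

| $E$ [keV] | $\mathcal I$ (light) | $\mathcal I$ (heavy) | $G(E)$ |
|---|---|---|---|
| 1 | 0.328 | 1.687 | 21.0 |
| 4 | 0 | 1.613 | 0.0157 |
| 17 | 0 | 1.317 | 0.0129 |
| 57 | 0 | 0.656 | 0.0064 |

**Table 3.** The reduced spectrum of the benchmarks.

Table 3 gives

$$D\simeq1.3\times10^3,$$

and the spectrum extends beyond every $E_3$ in table 2. No single species with a contact interaction can reproduce it in any of the four classes, whatever its mass and cross section. In classes I and II, the conclusion holds for every mediator mass as well.

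The margin tolerates a larger maximal speed. For $v_{\max}=1000$ km/s, the constants in classes III and IV rise only to 186 and 472, and the required $E_3$ grows by a factor of about 1.5.

Inverting the bound for class IV removes every assumption on the halo except $v_{\max}$. For a single species with a contact interaction and recoils at $E_3$, the fraction faster than $v_{\max}\sqrt{E_2/E_3}$ obeys

$$\epsilon\le\left[1+(D-1)\frac{w_*}{v_{\max}}\right]^{-1}\simeq3\%. \tag{4.9}$$

With $E_3=48$ keV, about 97% of the local DM would have to move slower than 234 km/s relative to the Earth. All of that DM would rotate in the same sense as the Sun.

For comparison, the ratio $c_1/c_2$ that sets the height of the kink is $6.6\times10^3$ here. For the seven benchmarks of [5] it lies between about 15 and 100.

## 5 Summary and conclusions

A steep kink requires slow particles, whereas a high energy tail prevents a single species from being light enough to make ordinary halo particles suffice. We have turned this into sharp inequalities. They allow one recoil spectrum to establish two DM masses for all bound halos that are isotropic, reflection symmetric or of zero mean velocity, or that merely contain a modest fraction of fast particles.

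The vector-scalar model produces a spectrum that violates all of these single-species bounds. With the mediator slightly heavier than the light component, it does so for both mass orderings and with equal relic shares, within current limits.

Three limitations remain.

- The theorem covers elastic scattering with the velocity dependence of (4.1). It does not cover inelastic scattering or the interfering operators considered in [6].
- The couplings in table 1 come from the analytic freeze-out approximation, with the accuracy discussed in section 3.
- Like the analysis of [5], ours concerns the signal spectrum and is not a sensitivity forecast. The light component lies under the $^8$B background, which would have to be known to a few percent or better. The tail needs exposures of hundreds of tonne-years or more, and is most accessible in class IV. Adding the bounds (4.3) to a likelihood such as that of [6] is the natural next step.

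## A Annihilation amplitudes

For $\vartheta\to0$ the vertices are

- $h_2XX$: $2ig_Xm_Xg^{\mu\nu}$, and $h_2h_2XX$: $2ig_X^2g^{\mu\nu}$;
- $h_2\phi\phi$: $-i\lambda_{\phi S}v_s$, and $h_2h_2\phi\phi$: $-i\lambda_{\phi S}$;
- $h_2^3$: $-3im_{h_2}^2/v_s$.

Let $K=1+3m_{h_2}^2/(\hat s-m_{h_2}^2)$, and let $\ell$ run over the $t$- and $u$-channel momenta. With vector polarisations $e_{1,2}$, the amplitudes into $h_2h_2$ are

$$\mathcal M_X=2g_X^2\Big[K\,e_1\!\cdot\!e_2+2\sum_\ell\frac{m_X^2\,e_1\!\cdot\!e_2-(\ell\!\cdot\!e_1)(\ell\!\cdot\!e_2)}{\ell^2-m_X^2}\Big],$$

$$\mathcal M_\phi=-\lambda_{\phi S}\Big[K+\sum_\ell\frac{\lambda_{\phi S}v_s^2}{\ell^2-m_\phi^2}\Big].$$

**Light species.** At $\hat s=4m_{h_2}^2$ we have $K=2$ and $\ell=(0,\mathbf p)$, with $\mathbf p^2=(r-1)m_1^2$. Hence $\ell^2-m_1^2=-m_{h_2}^2$, which gives $\Sigma_\phi$ in (3.4).

For the vector, each of the two transverse pairs has $e_1\!\cdot\!e_2=-1$ and $\ell\!\cdot\!e_i=0$. This gives $\mathcal M_X=-4g_X^2(1-2/r)$.

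The longitudinal pair has $e_1\!\cdot\!e_2=2r-1$ and $(\ell\!\cdot\!e_1)(\ell\!\cdot\!e_2)=-r(r-1)m_X^2$. This gives $\mathcal M_X=-4g_X^2(3-2/r)$. Mixed polarisations vanish, and $\Sigma_X$ follows.

**Heavy species.** Take the initial particles at rest and $m_{h_2}\ll m_2$. Then $K=1$, $\ell^2-m_2^2=-2m_2^2$, and $\sigma v=\sum|\mathcal M|^2/(64\pi d_2^2m_2^2)$.

For the vector, $\mathcal M_{ij}=2g_X^2(\delta_{ij}+2n_in_j)$, where $\mathbf n$ is the direction of an outgoing scalar. Thus $\sum|\mathcal M|^2=44g_X^4$. The conversion $XX\to\phi\phi$ adds $3\lambda_{\phi S}^2/4$, a relative correction of $2\times10^{-4}$ in BP2.

For the scalar, $|\mathcal M|=\lambda_{\phi S}$ up to terms of relative size $\lambda_{\phi S}v_s^2/m_\phi^2$, which is 0.2% in BP1. The process $\phi\phi\to XX$ has $|\mathcal M|=2\lambda_{\phi S}m_X^2|e_1\!\cdot\!e_2|/\hat s$, which tends to $\lambda_{\phi S}$ for longitudinal vectors. The two channels therefore contribute equally, and (3.2) follows.

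## B Thermal equilibrium of the mediator

The $\tau$ channel alone gives

$$\Gamma_{h_2}>\frac{\vartheta^2m_\tau^2m_{h_2}}{8\pi v_H^2}\Big(1-\frac{4m_\tau^2}{m_{h_2}^2}\Big)^{3/2}\simeq8\times10^{-6}\,\vartheta^2\ {\rm GeV}.$$

For BP2, which has the smaller mixing, this is about $6\times10^{-15}$ GeV. The lifetime is then of order $10^{-10}$ s or less, far shorter than the time of nucleosynthesis.

At the heavy freeze-out, $T\simeq4.4$ GeV, we find $\Gamma_{h_2}/H>200$.

At the light freeze-out, $T\simeq0.27$ GeV, decays must also keep up with the production of $h_2$ by DM annihilation. This requires $\Gamma_{h_2}/H\gg x_f\,n_1/n_{h_2}$, and the right side is below $10^3$. We find $\Gamma_{h_2}/H>7\times10^4$.

The light species shares the bath temperature through elastic scattering on $h_2$. That rate exceeds the annihilation rate by a factor of order $e^{\Delta x_f}\simeq10$. Early kinetic decoupling may therefore change the yield by a factor of order one, which is absorbed as described in section 3.
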